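\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{dfn}[theorem]{Definition}
\def\co{\colon\thinspace}
\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Boundary depth and immersed Lagrangian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the boundary depth and the spectral norm are unbounded on the Hamiltonian diffeomorphism group of a closed symplectically aspherical manifold whenever it contains a heavy immersed Lagrangian whose double points obey a Maslov index inequality. The group then contains an infinite-dimensional normed space, embedded isometrically for both the Hofer and the spectral metric. The criterion applies over every field to all closed flat K\"ahler manifolds with rational K\"ahler class and trivial bicanonical bundle. In large dimension the condition on the canonical bundle can be replaced by a weak form of the Reid--Tai condition on the holonomy.
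\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$. A smooth function $H\co S^1\times M\to\R$ has a Hamiltonian vector field, given by $\omega(\cdot,X_H)=dH_t$, and a flow $\phi_H^t$. The time-one maps form the group $Ham(M,\omega)$, on which Hofer's norm is
\[ \|\phi\|=\inf\left\{\left.\int_0^1\osc H_t\,dt\ \right|\ \phi_H^1=\phi\right\},\qquad \osc=\max-\min. \]
Filtered Floer theory over a field $K$ supplies two lower bounds for $\|\phi\|$. One is the spectral norm $\gamma(\phi;K)$ \cite{Sc}. The other is Usher's boundary depth $\beta(\phi;K)$, which is the length of the longest finite bar in the Floer barcode.

Usher \cite{U} showed that $\beta$ is unbounded if some nonconstant autonomous Hamiltonian has no nonconstant contractible closed orbits, and he raised the question of when $\beta$ is unbounded in general. Both $\gamma$ and $\beta$ are bounded on $\C P^n$ \cite{EP03,KS}, and $\beta$ is bounded on monotone manifolds with semisimple quantum homology \cite{Sh}. These bounds come from holomorphic spheres. One therefore expects unboundedness when $M$ is \emph{symplectically aspherical}, meaning that $\omega$ and $c_1$ vanish on $\pi_2(M)$.

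We do not settle this expectation in general. We prove a criterion for unboundedness which allows both contractible orbits and Lagrangian self-intersections, and we use it to confirm the expectation for two classes of flat manifolds.

A \emph{flat symplectic manifold} is a quotient $M=T/G$. Here $T$ is the quotient of a symplectic vector space $V$ by a lattice, and $G$ is a finite group acting freely by affine symplectomorphisms. After enlarging the lattice we may identify $G$ with its group of linear parts, the holonomy group. An invariant compatible complex structure identifies $V$ with $\C^n$ and $G$ with a subgroup of $U(n)$, so these are the closed flat K\"ahler manifolds. If $g\in U(n)$ has eigenvalues $e^{i\alpha_j}$ with $0\leq\alpha_j<2\pi$, its \emph{age} is $\age(g)=\frac{1}{2\pi}\sum_j\alpha_j$.

\begin{theorem}\label{flatmain}
There is an integer $n_0$ with the following property. Let $(M,\omega)=T/G$ be a flat symplectic manifold of dimension $2n\geq4$ with $[\omega]$ rational. Suppose that either
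\begin{itemize}
\item[(i)] $\det g=\pm1$ for all $g\in G$; or
\item[(ii)] $n\geq n_0$, and $\age(g)\geq\frac12$ for all $g\in G\setminus\{1\}$.
\end{itemize}
Then there is a homomorphism $\Phi\co C_c^\infty(0,1)\to Ham(M,\omega)$ such that, for every field $K$,
\begin{equation}\label{iso}
\gamma(\Phi(f);K)=\|\Phi(f)\|=\osc f \qquad\text{for all } f,
\end{equation}
and
\begin{equation}\label{depth}
\beta(\Phi(f_1+f_2);K)\geq\min\{\max f_1,\max f_2\}
\end{equation}
whenever $f_1,f_2\geq0$ have disjoint supports.
\end{theorem}

The proof is completed in Section \ref{flat}. Taking $\max f_1=\max f_2=1$ gives a one-parameter subgroup $\{\phi^t\}$ with $\beta(\phi^t;K)=\gamma(\phi^t;K)=\|\phi^t\|=t$ for all $t\geq0$. The hypotheses cover the following cases.

\begin{enumerate}
\item[(A)] Condition (i) says that the square of the canonical bundle is trivial as a flat bundle. It holds for flat Calabi--Yau manifolds of every dimension. It is automatic if $G$ is perfect or is generated by involutions.

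\item[(B)] The age inequality in (ii) is weaker than the Reid--Tai condition $\age\geq1$ of birational geometry (see \cite{KL}). By Lemma \ref{integral}, it holds for every $g$ having at least three eigenvalues different from $1$. So in large dimension only holonomy elements fixing a subspace of complex codimension one or two can prevent the theorem from applying.
\end{enumerate}

If $b_1(M)>0$, a function of a linear map $M\to S^1$ satisfies Usher's hypothesis. The interest of Theorem \ref{flatmain} therefore lies in the case $b_1(M)=0$. There the method of \cite{Py,U} would call for a Lagrangian subtorus of $T$ that embeds in $M$. Its tangent space $\Lambda$ would have to meet $g\Lambda$ nontrivially for every $g\in G$, and I know of no general way to arrange this. We allow the torus to cross itself instead.

Flat manifolds with irrational $[\omega]$, and those satisfying neither (i) nor (ii), are not treated here.

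\subsection{Immersed Lagrangians}

Let $L$ be closed, let $L\to M$ be a Lagrangian immersion whose only self-intersections are transverse double points, and let $X$ be its image. A \emph{polygon with $k$ corners} on $X$ is a cyclic sequence of $k$ paths in $L$ such that the end of each path and the start of the next are the two distinct preimages of a double point. A polygon with no corners is a loop in $L$.

The tangent planes to $L$ along a polygon become a loop of Lagrangian planes if, at each corner, the incoming plane is rotated to the outgoing one by the short positive path of Section \ref{linear}. If $M$ is symplectically aspherical and the polygon is contractible in $M$, this loop has a well-defined Maslov index $m$.

\begin{dfn}
The immersion is \emph{admissible} if $m\geq k$ for every contractible polygon with $k\geq0$ corners.
\end{dfn}

Write $c(H)$ for the spectral invariant of the fundamental class over $K$. Following Entov and Polterovich \cite{EP09}, call a compact set $Y\subset M$ \emph{heavy} if $c(F)\geq\min_YF$ for all $F\in C^\infty(M)$. (Their definition uses the homogenization of $c$. The two are equivalent by subadditivity.)

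\begin{theorem}\label{crit}
Let $(M,\omega)$ be closed, connected and symplectically aspherical, of dimension at least four. Let $X$ be the image of an admissible Lagrangian immersion. Then there is a homomorphism $\Phi\co C_c^\infty(0,1)\to Ham(M,\omega)$ which satisfies \eqref{iso} and \eqref{depth} for every field $K$ over which $X$ is heavy.
\end{theorem}

This is proven in Section \ref{floer}. For example, an embedded Lagrangian for which area and Maslov index vanish on $\pi_2(M,L)$ is admissible, and it is heavy over $\Z/2$ \cite{Le}. No assumption on curvature or on $\pi_1(L)\to\pi_1(M)$ is needed. By doubling discs, one sees that this includes any component of the fixed set of an antisymplectic involution of $M$.

Some condition on the double points is needed for our method, which produces heavy sets disjoint from $X$. The union of a meridian and a longitude of $T^2$ is superheavy \cite{Ka,Is}, so it meets every heavy set. Its products are superheavy unions of flat Lagrangian tori in $T^{2n}$.

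Besides \cite{Py,U}, the closest earlier work is that of Mailhot \cite{Ma}. He shows that a Liouville domain has infinite spectral diameter exactly when its symplectic cohomology is nonzero, and he applies this to certain closed aspherical manifolds. Jo and Kang \cite{JK} obtain disjoint heavy sets, and hence quasi-flats, from Biran decompositions.

Several ideas in the proof are borrowed. Using an index bound to restrict the orbits that can carry a spectral invariant goes back at least to \cite{EP09,Is}. The description of closed orbits by cyclic words is modeled on \cite{BEE}, and admissibility is the condition suggested by counting Hochschild degrees in Abouzaid's generation criterion \cite{Ab}. The passage from spectral invariants to boundary depth uses Varolgunes' Mayer--Vietoris theorem \cite{Va}.

\subsection{Outline of the paper}

Section \ref{linear} proves a lower bound for the Conley--Zehnder index. In Section \ref{dyn} we construct a function $\rho$ vanishing on $X$, whose closed orbits follow polygons and have index at least $m-k-1$. Section \ref{floer} deduces that all small level sets of $\rho$ are heavy, and proves Theorem \ref{crit}. Section \ref{flat} constructs admissible tori in flat manifolds, by a congruence in case (i) and by concentration of measure in case (ii).

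\section{Maslov indices and positivity}\label{linear}

Let $\mathcal L$ be the Lagrangian Grassmannian of $\C^n$. The velocity of a path $\ell(t)$ in $\mathcal L$ is the quadratic form $v(t)\mapsto\omega(v(t),\dot v(t))$ on $\ell(t)$, where $v(\cdot)$ is any section of $\ell(\cdot)$. We call the path positive, nonnegative, and so on, if these forms are. The flow of a positive definite quadratic Hamiltonian moves every plane along a positive path.

We use the Robbin--Salamon index $\mu(\ell(\cdot),\ell'(\cdot))$ of a pair of paths \cite{RS}. It is antisymmetric, additive under concatenation, and invariant under homotopies with fixed endpoints. For a fixed plane $W$ and regular crossings, $\mu(\ell(\cdot),W)$ is the sum of the signatures of the velocity forms on $\ell(t)\cap W$, with the endpoints weighted by $\frac12$. It is nonnegative on all nonnegative paths, and on a loop it is the Maslov index $\mu(\ell)$. For a symplectic path $\Psi(t)$ starting at the identity,
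\[ \mu_{CZ}(\Psi)=\mu(\mathrm{Gr}\,\Psi,\Delta),\qquad \mu(\Psi W,W)=\mu(\mathrm{Gr}\,\Psi,W\times W). \]
A small positive definite quadratic Hamiltonian has $\mu_{CZ}=n$.

Given $\ell,\ell'\in\mathcal L$, there are an orthonormal basis $\{e_j\}$ of $\ell$ and angles $\theta_j\in[0,\pi)$ such that the $e^{i\theta_j}e_j$ span $\ell'$. Put
\[ \Theta(\ell,\ell')=\sum_j\theta_j. \]
If $\ell=\R^n$ and $\ell'=h\R^n$ with $h\in U(n)$, the numbers $e^{2i\theta_j}$ are the eigenvalues of $hh^T$. Hence $\Theta$ is lower semicontinuous, and
\begin{equation}\label{det}
e^{2i\Theta(\ell,g\ell)}=(\det g)^2\qquad(g\in U(n)).
\end{equation}
When $\ell$ and $\ell'$ are transverse, the \emph{short positive path} between them is $t\mapsto\bigoplus_j\R e^{it\theta_j}e_j$. Its homotopy class is characterized by having index $n/2$ relative to $\ell$, so it does not depend on the complex structure.

Let $\tau$ be the deck transformation of the universal cover $\widetilde{\mathcal L}$ given by a loop of Maslov index $1$. For $a,b\in\widetilde{\mathcal L}$, write $a<b$ if there is a positive path from $a$ to $b$, and $a\leq b$ if there is a piecewise smooth nonnegative one. Both relations are invariant under $\tau$ and under $\widetilde{Sp}(2n)$, and $<$ is open.

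Moreover, $a<b\leq c$ implies $a<c$. Indeed, a smooth nonnegative path from $b$ has the form $g(t)b$, with $g(t)$ generated by nonnegative quadratic Hamiltonians. If $\ell(t)$ is a positive path from $a$ to $b$, then $g(t)\ell(t)$ is positive. In the same way $a\leq b<c$ implies $a<c$.

\begin{lemma}\label{cz}
If $\tau^j\widetilde W<\widetilde\Psi\widetilde W$ for some $\widetilde W\in\widetilde{\mathcal L}$, then $\mu_{CZ}(\Psi)\geq j$.
\end{lemma}

\begin{proof}
A positive path starting at $W$ has index at least $n/2$ relative to $W$. Thus $\mu(\Psi W,W)\geq j+n/2$.

The planes $\Delta$ and $W\times W$ meet in dimension $n$. So in suitable linear Darboux coordinates, $W\times W$ is the graph over $\Delta$ of a nonnegative form $B$ of rank $n$. Let $\Gamma(s)$ be the graph of $sB$, for $0\leq s\leq1$. Homotopy invariance, applied to the pairs $(\mathrm{Gr}\,\Psi(t),\Gamma(s))$, gives
\[ \mu_{CZ}(\Psi)-\mu(\Psi W,W)=\mu(\Gamma,\mathrm{Gr}\,\Psi(1))-\mu(\Gamma,\Delta). \]
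The first term on the right is nonnegative, and $\mu(\Gamma,\Delta)=n/2$.
\end{proof}

\begin{prop}\label{index}
Let $A(t)$, $0\leq t\leq 1$, be a symplectic path starting at the identity. Let $W(t)$ be a piecewise smooth loop in $\mathcal L$ such that $A(t)^{-1}W(t)$ is nonpositive, and is negative on some subinterval. For $\xi\in\C^n$ and $\kappa\in\R$, put $N(t)v=v+t\kappa\,\omega(v,\xi)\xi$. Then every path $\Psi$ from the identity which is sufficiently $C^0$-close to $A(t)N(t)$ satisfies
\[ \mu_{CZ}(\Psi)\geq\mu(W)-1. \]
\end{prop}

\begin{proof}
Lift $W_0=W(0)$ to $\widetilde W_0$. The hypothesis gives $\tau^{\mu(W)}\widetilde W_0<\widetilde A\widetilde W_0$.

If $\xi\in W_0$, then $N(t)$ fixes $W_0$. Otherwise $t\mapsto N(t)W_0$ is an injective path in the circle of Lagrangians containing the hyperplane $W_0\cap\xi^\omega$. The circle of Lagrangians containing a given hyperplane of $W_0$ is, when suitably oriented, a nonnegative loop of Maslov index $1$. In both cases, therefore, $\tau^{-1}\widetilde W_0\leq\widetilde N\widetilde W_0$.

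It follows that $\tau^{\mu(W)-1}\widetilde W_0<\widetilde A\widetilde N\widetilde W_0$. This inequality persists for nearby paths, and Lemma \ref{cz} applies.
\end{proof}

\section{Closed orbits near an immersed Lagrangian}\label{dyn}

In this section $M$ is symplectically aspherical, $n\geq2$, and $X$ is the image of a Lagrangian immersion of $L$ with transverse double points.

\subsection{The function $\rho$}

Around each double point choose a Darboux chart $\{|q|<3r,\ |p|<3r\}$, with $\omega=dp\wedge dq$, in which $X=\{p=0\}\cup\{q=0\}$. Then $(q,p)$ are cotangent coordinates for the first branch, and $(q',p')=(p,-q)$ are cotangent coordinates for the second.

By the relative form of Weinstein's neighborhood theorem, the immersion extends to a symplectic immersion of a neighborhood of the zero section of $T^*L$ which agrees with these coordinates over the balls of radius $2r$. On the complement of the centers of these balls choose a Riemannian metric which equals $|dq|^2/|q|^2$ on each punctured ball. Over the balls, the norm of a covector is then $|q||p|=|q'||p'|$.

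Let $L_r$ be $L$ with the open balls of radius $r$ removed. Take $\ep_0\leq e^{-2}r^2$ small. The covectors of norm less than $\ep_0$ over $L_r$, together with the \emph{boxes}
\[ \{|q|\leq r,\ |p|\leq r,\ |q||p|<\ep_0\}, \]
form an open neighborhood of $X$. The pieces meet only along the faces $|q|=r$ and $|p|=r$.

Let $\rho$ be the norm function over $L_r$, the function $|q||p|$ on the boxes, and the constant $\ep_0$ on the rest of $M$. Put $E=\rho^2/2$. On $\{\rho<\ep_0\}$ the function $E$ is smooth, and its critical set is $X=\rho^{-1}(0)$.

On a level $\{\rho=\ep\}$ with $0<\ep<\ep_0$, consider the flow of $E/\ep$. Over $L_r$ it is the unit speed geodesic flow. In a box it is
\begin{equation}\label{boxflow}
\dot q=\lambda p,\qquad \dot p=-\lambda^{-1}q,\qquad \lambda=|q|/|p|.
\end{equation}
The quantity $b=q\cdot p/\ep\in[-1,1]$ is conserved there, and
\[ \frac{d}{dt}\log|q|=b=-\frac d{dt}\log|p|. \]
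An orbit with $b=0$ stays in the box. Any other orbit that meets the box enters through one face and leaves through the other. Such a \emph{passage} takes time at least $\log(r^2/\ep)\geq2$.

Let $x$ be a closed orbit making $k$ passages. Shrinking the cotangent fibers over $L_r$, and pulling each passage through the center of its box, deforms $x$ to a polygon with $k$ corners. To an orbit that stays in a box we associate a constant polygon.

\subsection{The index estimate}

\begin{lemma}\label{loop}
Let $x$ be a contractible closed orbit on $\{\rho=\ep\}$, and suppose its polygon has $k$ corners and Maslov index $m$. Let $A(t)$ be the linearized flow of $E/\ep$ along $x$. Then there is a piecewise smooth loop of Lagrangian planes $W(t)\subset T_{x(t)}M$ with $\mu(W)=m-k$, such that $A(t)^{-1}W(t)$ is nonpositive and is negative on a subinterval.
\end{lemma}

\begin{proof}
Over $L_r$, let $W$ be tangent to the cotangent fibers. Since $E$ is fiberwise strictly convex, $A(t)^{-1}W(t)$ is negative there. If $x$ stays in a box, take $W=\{\delta q=0\}$. This settles the case $k=0$.

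Now consider a passage. By symmetry we may assume that it enters through $|q|=r$ at time $0$, so that $b<0$. During the passage we must move $W$ from $W^1=\{\delta q=0\}$ to $W^2=\{\delta p=0\}$.

Choose a two-plane $\Pi\subset\R^n$ containing $q(0)$ and $p(0)$. The orbit stays in $T^*\Pi$, and the linearized flow preserves the splitting $T^*\Pi\oplus T^*\Pi^\perp$. We define $W(t)$ on each summand.

On $T^*\Pi^\perp$ the linearized equations are $\delta\dot q=\lambda\,\delta p$ and $\delta\dot p=-\lambda^{-1}\delta q$. They are generated by a positive definite quadratic Hamiltonian. For small $t>0$, the image of $W^1$ has the form $\{\delta p/|p|=y(t)\,\delta q/|q|\}$, where
\[ y(0^+)=+\infty,\qquad \dot y=-1+2by-y^2. \]
While $y\geq0$ we have $\dot y\leq-1-y^2$, so $y$ reaches $0$ by time $\pi/2$. Let $W(t)$ follow the flow until then, and equal $W^2$ afterwards. On this summand $A(t)^{-1}W(t)$ is first constant and then negative.

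For the other summand identify $\Pi$ with $\C$, and put $q=e^w$ and $\zeta=p\bar q$. Then $(w,\zeta)$ are cotangent coordinates and $E=|\zeta|^2/2$. The linearized flow is
\[ (\delta w,\delta\zeta)\mapsto(\delta w+t\,\delta\zeta/\ep,\ \delta\zeta). \]
We have $W^1=\{\delta w=0\}$. Since $p=\zeta e^{-\bar w}$, we also have
\[ W^2=\{\delta w=S\,\delta\zeta\},\qquad\text{where } S\,\delta\zeta=\overline{\delta\zeta/\zeta}. \]
The real-linear map $S$ is constant along the passage. It is symmetric, with eigenvalues $\pm1/\ep$. Set $W(t)=\{\delta w=\min(t,1)S\,\delta\zeta\}$. Its pullback by the flow is the graph of $\min(t,1)S-(t/\ep)I$, whose derivative is nonpositive.

Both constructions are complete by time $2$, hence before the passage ends.

It remains to compute $\mu(W)$. In the Darboux chart, the path just constructed is transverse to $W^1$ for $t>0$. Its initial velocity has $n-1$ positive directions and one negative direction, so its index relative to $W^1$ is $n/2-1$. Let $W'$ be the loop obtained by using instead the short positive path from $W^1$ to $W^2$ at every passage. Then $\mu(W)=\mu(W')-k$.

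Deform $x$ to its polygon. Along each side, join the tangent plane of $L$ to the cotangent fiber by the short positive path. This gives a homotopy from $W'$ to a loop which equals $TL$ along the sides. At a corner the incoming tangent plane is $W^2$ and the outgoing one is $W^1$. There the new loop runs through the short positive path $W^2\to W^1$, then the short positive path $W^1\to W^2$, and then the reverse of the latter. The last two cancel, and what is left is the loop defining $m$. Thus $\mu(W')=m$.
\end{proof}

\begin{prop}\label{orbits}
Suppose the immersion is admissible. Let $x$ be a contractible $1$-periodic orbit of $H$ in $\{0<\rho<\ep_0\}$, and suppose that $H=h(E)$ near $x$, with $h'>0$. Then every path sufficiently close to the linearized flow of $H$ along $x$ has $\mu_{CZ}\geq-1$.
\end{prop}

\begin{proof}
Differentiating $\phi_H^t(z)=\phi_E^{\,th'(E(z))}(z)$ at $x(0)$ gives
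\[ d\phi_H^t(v)=d\phi_E^{\,th'}\big(v+th''\,\omega(v,X_E)X_E\big), \]
where $h'$ and $h''$ are evaluated at $E(x)$. After rescaling time, Lemma \ref{loop} supplies a loop to which Proposition \ref{index} applies. The resulting bound is $m-k-1\geq-1$.
\end{proof}

\section{Hamiltonian Floer theory}\label{floer}

Let $M$ be symplectically aspherical and fix a field $K$. We use the conventions of \cite{U}, and only contractible orbits. The action of an orbit $x$ with capping disc $u$ is $-\int u^*\omega+\int_0^1H_t(x(t))dt$, and its degree is $n-\mu_{CZ}$. For a $C^2$-small Morse function the degree is the Morse index.

Let $HF^a_*(H)$ be the homology of the subcomplex generated by the orbits of action at most $a$. Then $c(H)$ is the infimal $a$ for which $[M]$ lies in the image of $HF^a_{2n}(H)$. We use the following standard facts (see \cite{Sc}).
\begin{itemize}
\item The invariant $c$ is monotone and $C^0$-continuous, and it commutes with adding constants. For $C^2$-small autonomous $H$ it equals $\max H$.
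\item The number $c(H)$ lies in the action spectrum of $H$, which has measure zero. For nondegenerate $H$ it is the action of an orbit of degree $2n$.
\item For autonomous $H$ we have $\gamma(\phi_H^1;K)=c(H)+c(-H)\leq\|\phi^1_H\|$.
\end{itemize}
Approximating $H$ by nondegenerate Hamiltonians and applying the Arzel\`a--Ascoli theorem gives:
\begin{itemize}
\item[$(*)$] For every $H$, the number $c(H)$ is the action of a contractible orbit whose linearized flow is a limit of nondegenerate paths with $\mu_{CZ}=-n$.
\end{itemize}

For the rest of this section $X$ is as in Theorem \ref{crit}, and $\rho$ and $E$ are as in Section \ref{dyn}.

\subsection{Heavy level sets}

The next lemma says that a Hamiltonian can be lowered near $X$ by any amount without changing $c$.

\begin{lemma}\label{dig}
Let $0<\ep_1<\ep<\ep_0$ and $C>0$. There is a smooth function $D\leq0$, supported in $\{\rho\leq\ep\}$ and at most $-C$ on $\{\rho\leq\ep_1\}$, such that $c(H+D)=c(H)$ for every $H\in C^\infty(M)$ vanishing near $\{\rho\leq\ep\}$.
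\end{lemma}

\begin{proof}
Let $u$ be supported in $\{\rho<\ep_1\}$ and equal to $|q|^2+|p|^2$ near each double point. Put $E'=E+\eta u$, with $\eta>0$ small.

At each critical point of $E'$ in $\{\rho\leq\ep_1\}$, the Hessian has a positive eigenvalue. Near the double points this holds because $E$ is subharmonic, so that $E'$ has positive Laplacian. The remaining critical points lie close to a compact set of smooth points of $X$, where the Hessian of $E$ has a positive eigenvalue.

On $\{\rho\leq\ep_1\}$ put $D=-C-1+\delta E'$, with $\delta>0$ small. Extend it over $\{\ep_1\leq\rho\leq\ep\}$ as a function $h(E)$ which has $h'>0$ for $\rho<\ep$ and vanishes to infinite order at $\rho=\ep$. Extend it by zero to the rest of $M$.

Let $0<s\leq1$. The sets $\{\rho\leq\ep_1\}$ and $\{\rho<\ep\}$ are invariant under the flow of $H+sD$. On the first set the Hamiltonian is $C^2$-close to a constant, so its $1$-periodic orbits there are critical points. Their Hessians are small and have a positive eigenvalue, so all nearby nondegenerate paths have $\mu_{CZ}>-n$. For the orbits in $\{\ep_1<\rho<\ep\}$, Proposition \ref{orbits} gives $\mu_{CZ}\geq-1>-n$.

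By $(*)$, $c(H+sD)$ is therefore the action of an orbit in $\{\rho\geq\ep\}$. So it belongs to the action spectrum of $H$. It depends continuously on $s\in[0,1]$, and hence it is constant.
\end{proof}

\begin{prop}\label{levels}
If $X$ is heavy, then so is $\{\rho=\ep\}$ for every $\ep\in(0,\ep_0)$.
\end{prop}

\begin{proof}
It suffices to show that $c(F)\geq0$ whenever $F>0$ on $\{\rho=\ep\}$. Choose $H\leq0$ vanishing near $\{\rho\leq\ep\}$, with $H\leq F$ on $\{\rho\geq\ep\}$. Since $X$ is heavy, $c(H)\geq0$.

Choose $\ep_1<\ep$ so that $F>0$ on $\{\ep_1\leq\rho\leq\ep\}$, and take $D$ from Lemma \ref{dig} with $C>\max|F|$. Then $H+D\leq F$ everywhere. Hence $c(F)\geq c(H+D)=c(H)\geq0$.
\end{proof}

\subsection{Hamiltonians with large boundary depth}

We use the chain-level form of Varolgunes' theorem \cite[Section 4]{Va}, which in the present setting reads as follows. Let $H_1,H_2$ be nondegenerate, and put $H_-=\min(H_1,H_2)$ and $H_+=\max(H_1,H_2)$. Suppose that the sets $\{H_1<H_2\}$ and $\{H_1>H_2\}$ have disjoint closures, and that no $1$-periodic orbit of any of the four Hamiltonians meets both. Then there is an exact sequence
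\begin{equation}\label{mv}
HF^a_{j}(H_1)\oplus HF^a_{j}(H_2)\longrightarrow HF^a_{j}(H_-)\xrightarrow{\ \partial_a\ }HF^a_{j-1}(H_+),
\end{equation}
natural in $a$, whose first map is given by continuation.

The reason is that, in the total complex of the square of monotone continuation maps, the action-preserving part of the differential comes from constant trajectories, and these cancel the generators in pairs. So every action truncation of the total complex is acyclic. On an aspherical manifold this argument works over any field.

\begin{proof}[Proof of Theorem \ref{crit}]
Identify $(0,1)$ with $(0,\ep_0)$ by scaling, and put $\Phi(f)=\phi^1_{f\circ\rho}$. The functions $f\circ\rho$ Poisson commute, so $\Phi$ is a homomorphism.

Proposition \ref{levels} gives $c(f\circ\rho)\geq\max f$, and likewise for $-f$. Therefore
\[ \osc f\leq\gamma(\Phi(f);K)\leq\|\Phi(f)\|\leq\osc f, \]
which is \eqref{iso}.

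Now let $f_1,f_2\geq0$ be nonzero, with disjoint supports. Choose $\chi_1,\chi_2\geq0$ in $C_c^\infty(0,\ep_0)$ with disjoint supports, such that $\chi_i>0$ on the support of $f_i$. Let $H_-$ be a $C^2$-small Morse function, let $R\co S^1\times M\to(0,\infty)$ be $C^\infty$-small, and put
\[ H_i=H_-+f_i\circ\rho+(\chi_i\circ\rho)R. \]
Then $\min(H_1,H_2)=H_-$, while $H_+$ is close to $(f_1+f_2)\circ\rho$.

The four flows nearly preserve $\rho$, so no $1$-periodic orbit meets both sets $\{\chi_i\circ\rho>0\}$. For generic $R$ the orbits meeting one of these sets are nondegenerate. The other orbits are orbits of $H_-$, with the same linearization. Thus \eqref{mv} applies.

Suppose that $\max H_-<a<\min\{c(H_1),c(H_2)\}$. Then $HF^a_{2n}(H_-)=K\cdot[M]$, and the first map in \eqref{mv} vanishes in degree $2n$. So $\partial_a[M]\neq0$ throughout this interval. For large $a$ the first map is onto, and $\partial_a[M]=0$. By naturality, the Floer complex of $H_+$ therefore has boundary depth at least
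\[ \min\{c(H_1),c(H_2)\}-\max H_-. \]
Let $H_-$ and $R$ tend to zero. Then $c(H_i)\to\max f_i$, and the Hofer continuity of $\beta$ \cite{U} gives \eqref{depth}.
\end{proof}

\section{Flat manifolds}\label{flat}

Let $M=T/G$ be a flat symplectic manifold, with $V=\C^n$ and $G\subset U(n)$. Write $V^g=\ker(g-1)$.

\begin{dfn}
A Lagrangian subspace $\Lambda\subset V$ is \emph{good} if, for every $g\in G\setminus\{1\}$, either $\Lambda\cap g\Lambda\not\subset V^g$ or $\Theta(\Lambda,g\Lambda)\geq\pi$.
\end{dfn}

\begin{prop}\label{good}
If there is a good Lagrangian subspace spanned by lattice vectors, then $M$ contains an admissible immersed Lagrangian torus which is heavy over every field.
\end{prop}

\begin{proof}
Let $\Lambda$ be such a subspace, let $\bar\Lambda\subset T$ be the corresponding subtorus, and put $L_0=z+\bar\Lambda$.

The tori $L_0$ and $gL_0$ meet exactly when $g(z)-z$ lies in the subtorus with tangent space $\Lambda+g\Lambda$. If $\Lambda\cap g\Lambda\not\subset V^g$, then taking symplectic complements gives $(g-1)V\not\subset\Lambda+g\Lambda$, and so the tori are disjoint for almost every $z$. We may therefore fix $z$ so that
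\begin{equation}\label{meet}
\Theta(\Lambda,g\Lambda)\geq\pi\quad\text{whenever $g\neq1$ and }L_0\cap gL_0\neq\varnothing.
\end{equation}
Let $L\subset T$ be the graph of a generic $C^\infty$-small exact one-form on $L_0$. Then $L\to M$ has only transverse double points, and $L$ meets $gL$ only if $L_0$ meets $gL_0$.

We check admissibility. There is a small function $\psi\co L\to\R$ such that $e^{2i\Theta(\Lambda,T_yL)}=e^{2i\psi(y)}$. Lift a contractible polygon to $V$, where its Maslov index is the winding number of $\det^2$. A side from $y$ to $y'$ contributes $(\psi(y')-\psi(y))/\pi$, and a corner from $\ell$ to $\ell'$ contributes $\Theta(\ell,\ell')/\pi$.

At a corner, let the incoming side end at $y\in L$ and the outgoing side start at $y'\in L$. Then $y=g(y')$ for some $g\neq1$. Regrouping the contributions gives
\[ \pi m=\sum_{\text{corners}}d,\qquad d=\Theta(T_yL,gT_{y'}L)+\psi(y)-\psi(y'). \]
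By \eqref{det}, $d\equiv\Theta(\Lambda,g\Lambda)$ modulo $\pi$. By lower semicontinuity, $d>\Theta(\Lambda,g\Lambda)-\pi$ if the perturbation is small enough. Hence $d\geq\Theta(\Lambda,g\Lambda)$, which is at least $\pi$ by \eqref{meet}. Thus $m\geq k$.

Next, $L_0$ is heavy in $T$. Indeed, let $F$ be pulled back from $T/\bar\Lambda$. Its nonconstant closed orbits are straight lines, so they are not contractible. Hence $c(tF)/t$ is a critical value of $F$ for all $t>0$, and by continuity $c(F)=\max F$. Any function on $T$ is bounded below by such an $F$ whose value on $L_0$ is arbitrarily close to its own minimum on $L_0$. So monotonicity gives the claim. The Hamiltonian isotopic torus $L$ is heavy as well.

Finally, pull back Floer data along the covering $P\co T\to M$, and send each contractible orbit to the sum of its lifts. This defines a chain map which preserves action and takes $[M]$ to $[T]$. Consequently
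\[ c(F)\geq c(F\circ P)\geq\min_{P(L)}F\qquad\text{for all }F\in C^\infty(M).\qedhere \]
\end{proof}

It remains to find good subspaces. In what follows, ranks and traces are taken over $\C$.

\begin{lemma}\label{integral}
If $g\in U(n)$ preserves a lattice, then
\[ \age(g)\geq\tfrac16\rk(g-1)\qquad\text{and}\qquad n\mp\re\tr g\geq\tfrac12\rk(g\mp1). \]
\end{lemma}

\begin{proof}
Let $e^{i\alpha_1},\dots,e^{i\alpha_r}$ be the eigenvalues different from $1$, with $0<\alpha_j<2\pi$. The real characteristic polynomial of $g$ has integer coefficients, so $\prod_j|1-e^{i\alpha_j}|^2$ is a positive integer.

The function $\log(2\sin(\alpha/2))$ is concave on $(0,2\pi)$, and it is negative for $\alpha<\pi/3$. Hence the mean of the $\alpha_j$ is at least $\pi/3$, which is the first inequality.

The inequality of arithmetic and geometric means gives
\[ 2(n-\re\tr g)=\sum_j|1-e^{i\alpha_j}|^2\geq r. \]
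The same argument applies to $-g$.
\end{proof}

\begin{lemma}\label{agelem}
If $g\in U(n)$ and $\Lambda\cap(g-1)V=0$, then $\Theta(\Lambda,g\Lambda)=2\pi\age(g)$.
\end{lemma}

\begin{proof}
Let $g_t$ have the same eigenspaces as $g$, with eigenvalues $e^{it\alpha_j}$. For $0<t\leq1$, the operators $g_t-1$ and $g-1$ have the same kernel and the same image. If $v$ and $g_tv$ both lie in $\Lambda$, then $(g_t-1)v\in\Lambda\cap(g-1)V=0$. Thus $\Lambda\cap g_t\Lambda=\Lambda\cap V^g$ has constant dimension, and so $\Theta(\Lambda,g_t\Lambda)$ is continuous on $(0,1]$.

It tends to $0$ as $t\to0$, because $g_t\Lambda$ is a nonnegative path. By \eqref{det} it is congruent to $t\sum_j\alpha_j$ modulo $\pi$. Hence it equals $t\sum_j\alpha_j$.
\end{proof}

\begin{prop}\label{random}
There is $n_0$ such that, under hypothesis \textup{(ii)} of Theorem \ref{flatmain}, the good subspaces contain a nonempty open subset of $\mathcal L$.
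\end{prop}

\begin{proof}
Let $\Lambda=u\R^n$, with $u$ Haar distributed in $U(n)$. We divide the elements $g\neq1$ into three classes.

If $\rk(g-1)\leq n/2$, then $(g-1)V$ has real dimension at most $n$. The Lagrangians containing a given line have codimension $n$ in $\mathcal L$, so $\Lambda\cap(g-1)V=0$ on an open set of full measure. On this set $\Theta(\Lambda,g\Lambda)\geq\pi$, by Lemma \ref{agelem}.

If $\rk(g+1)<n/2$, then every $\Lambda$ contains a vector $v\neq0$ with $gv=-v$. Thus $\Lambda\cap g\Lambda\not\subset V^g$.

For every other $g$, Lemma \ref{integral} gives $|\re\tr g|\leq3n/4$. Put $h=u^{-1}gu$ and
\[ F_g(u)=\re\tr(hh^T)=\sum_j\cos2\theta_j\geq n-2\Theta(\Lambda,g\Lambda), \]
where the $\theta_j$ are the angles from $\Lambda$ to $g\Lambda$. It suffices to find $u$ satisfying the open conditions $F_g(u)<n-2\pi$ for all such $g$.

We have $\tr(hh^T)=\sum_{a,b}h_{ab}^2$. The terms with $a\neq b$ have mean zero, as one sees by multiplying a column of $u$ by a phase. Each diagonal term has mean $((\tr g)^2+\tr g^2)/(n(n+1))$. Hence
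\[ \mathbb E F_g=\frac{\re\big((\tr g)^2+\tr g^2\big)}{n+1}\leq\frac{9n}{16}+1. \]
Also, $F_g$ is $4\sqrt n$-Lipschitz for the Hilbert--Schmidt distance.

Concentration of measure on $U(n)$ \cite{MM} provides an absolute constant $\kappa>0$ such that every $C$-Lipschitz function $F$ satisfies
\[ \mathbb P(F\geq\mathbb EF+t)\leq e^{-\kappa nt^2/C^2}. \]
For $n\geq40$ we may take $t=n/4$, and we obtain
\[ \mathbb P(F_g\geq n-2\pi)\leq e^{-\kappa n^2/256}. \]
By Minkowski's bound for finite subgroups of $GL_{2n}(\Z)$ (see \cite{Se}), we have $|G|\leq(4n)!$. Since $(4n)!\,e^{-\kappa n^2/256}\to0$, all of the required conditions hold simultaneously with positive probability once $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flatmain}]
Since $[\omega]$ is rational, the Lagrangian subspaces spanned by lattice vectors are dense in $\mathcal L$. In case (ii), one of them is good by Proposition \ref{random}.

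In case (i), every $\Lambda$ is good. Indeed, \eqref{det} shows that $\Theta(\Lambda,g\Lambda)\in\pi\Z$. If this number is zero, then $g\Lambda=\Lambda$. In that case $\Lambda\subset V^g$ would force $g=1$, because $\Lambda$ spans $V$ over $\C$.

In both cases, Proposition \ref{good} and Theorem \ref{crit} complete the proof.
\end{proof}

\end{document}
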